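\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title[Higher Free Boundary Regularity via Energy Estimates]{Higher Regularity of the Free Boundary in the Fractional Obstacle Problem via Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
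We give a short proof of the higher regularity of the free boundary near regular points in the obstacle problem for the fractional Laplacian, using a hodograph transform, Caccioppoli's inequality, and the maximum principle.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Jhaveri and Neumayer \cite{JN} proved that, in the obstacle problem for the fractional Laplacian, an obstacle of class $C^{m,\beta}$ has a free boundary of class $C^{m-1,\alpha}$ near regular points.
The purpose of this paper is to give a simpler proof of their theorem, which also yields a better exponent.
It requires neither a boundary Harnack inequality nor Schauder estimates in curved slit domains, and it does not assume the $C^{1,\alpha}$ regularity of the free boundary.

\subsection{The Fractional Obstacle Problem.}
Fix $s\in(0,1)$ and an obstacle $\vphi:\R^n\to\R$ that decays rapidly at infinity, and let $v$ solve
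\begin{equation}\label{eqn: obstacle}
\min\{(-\Delta)^s v,\,v-\vphi\}=0\quad\text{in }\R^n,\qquad \lim_{|x|\to\infty}v(x)=0.
\end{equation}
The {\it free boundary} is $\G:=\pa\{v=\vphi\}$.
Set
\[
a:=1-2s\qquad\text{and}\qquad L_a:=\DIV(|y|^a\na\,\cdot\,),\qquad (x,y)\in\R^n\times\R.
\]
Let $\tilde v$ be the extension of $v$ from \cite{CS}, which is even in $y$ and satisfies $L_a\tilde v=0$ for $y\neq0$.
Then $w(x,y):=\tilde v(x,y)-\vphi(x)$ solves the local problem
\begin{equation}\label{eqn: local}
\begin{cases}
w\geq0&\text{on }\{y=0\}\\
L_aw\leq|y|^af&\text{everywhere}\\
L_aw=|y|^af&\text{outside }\cP(w):=\{y=0,\ w=0\}
\end{cases}
\end{equation}
with $f=-\Delta\vphi$.
The model solution of \eqref{eqn: local} with $f\equiv0$ is
\begin{equation}\label{eqn: model}
w_0:=\frac{x_n-sr}{1-s^2}\,V,\qquad\text{where}\quad V:=(r+x_n)^s\quad\text{and}\quad r:=(x_n^2+y^2)^{1/2}.
\end{equation}
A point of $\G$ is {\it regular} if the blowups there are homogeneous of degree $1+s$.
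Caffarelli, Salsa, and Silvestre \cite{CSS} showed that such blowups are rotated multiples of $w_0$, and that $\G$ is $C^{1,\alpha}$ near regular points.

\subsection{Main Result and Current Literature.}
We write $C^\vartheta:=C^{\lfloor\vartheta\rfloor,\vartheta-\lfloor\vartheta\rfloor}$ when $\vartheta$ is not an integer.

\begin{theorem}\label{thm: main}
Let $\vphi\in C^{m,\beta}(\R^n)$ with $m\geq3$ and $\beta\in(0,1]$, let $v$ solve \eqref{eqn: obstacle}, and let $x_0\in\G$ be a regular point.
For every non-integer $\vartheta\in(1,m+\beta-s)$, the free boundary is of class $C^\vartheta$ near $x_0$.
In particular, it is $C^{m-1,\alpha}$ for every $0<\alpha<\min\{1,1+\beta-s\}$.
If $\vphi\in C^\infty(\R^n)$, then $\G$ is $C^\infty$ near $x_0$.
\end{theorem}

This contains \cite[Theorem 1.1]{JN}.
We deduce it from the following estimate for $f\equiv0$, in which $x=(x',x_n)$ and $R:=100n$.

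\begin{theorem}\label{thm: zero}
For every $k\geq1$, there are $\vep,C>0$, depending only on $n$, $s$, and $k$, with the following property.
If $w$ solves \eqref{eqn: local} in $B_R\subset\R^{n+1}$ with $f\equiv0$ and $|w-w_0|\leq\vep$, then, in $B_1$,
\[
\pa_nw\geq y^2/8\quad\text{for }y\neq0\qquad\text{and}\qquad\cP(w)=\{x_n\leq\g(x'),\ y=0\},
\]
where $\|\g\|_{C^k(\{|x'|<1\})}\leq C$.
\end{theorem}

The proof of Theorem~\ref{thm: main} rests on two observations.
First, when $f\equiv0$, define $u=u(x',t,y)$ by $w(x',t+u,y)=w_0(t,y)$.
The free boundary is the graph of $u(\cdot,0,0)$, and $u$ satisfies
\begin{equation}\label{eqn: intro}
\DIV\big(y^aV(t,y)^2\,(\na u+N(\na u))\big)=0,\qquad N(p)=O(|p|^2).
\end{equation}
The weight is degenerate, but it does not depend on $x'$, and only derivatives in $x'$ are needed.
Once $\na u$ is known to be small, Caccioppoli's inequality bounds these derivatives in $L^2$, whatever the weight may be.

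Second, a right-hand side $f$ can be removed by comparison.
At scale $\rho$, the maximum principle places $\G$ within distance $C\rho^{m+\beta-s}$ of the free boundary of a solution with $f\equiv0$.
The latter is as smooth as we wish by Theorem~\ref{thm: zero}, and interpolation finishes the proof.

For $s=1/2$ and zero obstacle, higher regularity is due to Koch, Petrosyan, and Shi \cite{KPS} and to De Silva and Savin \cite{DS}.
For general $s$, the proof in \cite{JN} iterates a higher order boundary Harnack estimate.
The independent proof of Koch, R\"uland, and Shi \cite{KRS} uses a hodograph-Legendre transform and Schauder theory for a fully nonlinear subelliptic equation.
Two later proofs cover general stable operators.
Abatangelo and Ros-Oton \cite{AR} establish nonlocal boundary Schauder and Harnack estimates of all orders.
Barrios, Ros-Oton, and Weidner \cite{BRW} apply a weighted boundary H\"older estimate to tangential differences of $\pa_i(v-\vphi)/\pa_n(v-\vphi)$.
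We do not recover the analyticity proved in \cite{KRS}, nor the endpoint $\vartheta=m+\beta-s$, which is reached in \cite{AR} outside some exceptional exponents.

Several of our ingredients come from earlier work.
Hodograph transforms in free boundary problems go back to \cite{KN}.
The function $u$ is, up to normalization, the domain variation that De Silva and Roquejoffre \cite{DR} used for the thin one-phase problem, and the linearization of \eqref{eqn: intro} appears in \cite{DSS}.
Degenerate equations in hodograph variables are also used in \cite{AKS,CT}, for semilinear problems.
The tangential translation invariance is exploited in \cite{KRS,BRW}.
The product estimate in Section~\ref{sec: tangential} is Moser's \cite{Mo}, and comparison with a homogeneous problem at each scale is the method of Campanato and Caffarelli \cite{Cam,Caf}.
The preparatory Proposition~\ref{prop: scales} is a form of the known first order theory (see \cite{CSS,GPPS}); we prove it by linearization, in the spirit of \cite{And,RS}.
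The contribution of this paper is the combination of the two observations above, which takes the place of the higher order linear theory.

\subsection{Organization}
Section~\ref{sec: prelim} lists the results that we quote and proves three elementary lemmas.
Section~\ref{sec: scales} shows that closeness to $w_0$ persists at all scales.
Theorem~\ref{thm: zero} is proved in Section~\ref{sec: zero}, using an energy estimate established in Section~\ref{sec: tangential}.
Section~\ref{sec: main} contains the proof of Theorem~\ref{thm: main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and Terminology}
We write $X=(x,y)=(x',x_n,y)=(x',z)$.
Balls in $\R^{n+1}$ and $\R^{n-1}$ are denoted by $B_\rho$ and $B'_\rho$.
Constants are {\it universal} if they depend only on $n$, $s$, and the orders of differentiation involved ($k,m,\beta,\vartheta$).
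The letters $c$ and $C$ denote such constants, and ``small'' means smaller than such a constant.
We assume $n\geq2$.
(For $n=1$, the theorem says that regular points are isolated, which follows from Propositions~\ref{prop: blowup} and \ref{prop: scales}.)

The functions $w_0$ and $V$ in \eqref{eqn: model} depend only on $z$ and are homogeneous of degrees $1+s$ and $s$.
They vanish on $\cP_0:=\{x_n\leq0,\ y=0\}$ and are $a$-harmonic, that is, annihilated by $L_a$, outside $\cP_0$.
Moreover,
\begin{equation}\label{eqn: V}
\pa_nw_0=V=\frac{|y|^{2s}}{(r-x_n)^s},\qquad\text{and so}\qquad V\geq\frac{y^2}{4}\quad\text{if }r\leq2\text{ and }|y|\leq1.
\end{equation}

A {\it solution} in a ball is a continuous function $w\in H^1_{\rm loc}(|y|^a)$ that is even in $y$ and satisfies \eqref{eqn: local} for a bounded {\it right-hand side} $f$.
Its free boundary $\G(w)$ is the boundary of $\cP(w)$ relative to $\{y=0\}$.
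We call $w$ {\it $\vep$-flat} in the ball if $|w-w_0|\leq\vep$ and $|f|\leq\vep$ there.
For $X_0\in\{y=0\}$, the rescaling
\[
w_{X_0,\rho}(X):=\rho^{-1-s}w(X_0+\rho X)
\]
is a solution with right-hand side $\rho^{1-s}f(X_0+\rho X)$.
Statements made in $B_1$ will be applied in other balls of universal radius by means of this rescaling.

All we need from the regularity theory of \eqref{eqn: obstacle} is the following.\footnote{\,In \cite{CSS}, the rescaled function is $\tilde v-\vphi+\frac{\Delta\vphi(0)}{2(1+a)}y^2$, and $d_j$ is, up to a constant factor, its quadratic mean on a sphere of radius comparable to $\lambda_j$. At a regular point, the frequency formula gives $d_j\geq c_\delta\lambda_j^{1+s+\delta}$ for every $\delta>0$, so the term in $y^2$ disappears in the limit.}

\begin{proposition}[Caffarelli, Salsa, and Silvestre, \cite{CSS}]\label{prop: blowup}
Let $\vphi\in C^{2,1}$.
The set of regular points is relatively open in $\G$.
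If $0$ is a regular point, then, after a rotation of $\R^n$, there are $\lambda_j\to0$ and $d_j>0$ such that $\lambda_j^2/d_j\to0$ and
\[
d_j^{-1}\big(\tilde v(\lambda_jX)-\vphi(\lambda_jx)\big)\to w_0\quad\text{uniformly in }B_1.
\]
\end{proposition}

\subsection{Basic Results for $L_a$}
We use the standard theory of $L_a$ from \cite{FKS,HKM}: the maximum principle, the inequalities of Caccioppoli and Harnack, interior H\"older estimates for $L_ah=|y|^af$ with $f$ bounded, and the bound $\sup_{B_{1/2}}h\leq C\|h\|_{L^2(B_1,|y|^a)}$ for subsolutions $h\geq0$.
Since $L_a$ commutes with translations in $x$, one also has
\begin{equation}\label{eqn: x derivatives}
\|D_x^kh\|_{L^\infty(B_{1/2})}\leq C\|h\|_{L^\infty(B_1)}\qquad\text{if }L_ah=0\text{ in }B_1;
\end{equation}
see \cite[Corollary 2.5]{CSS}.
Our first lemma concerns the region $\cN:=\{|x'|<1,\ 1/2<r<2\}$, which stays away from the edge of $\cP_0$.

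\begin{lemma}[Division by $V$]\label{lem: division}
Let $h\in C(\cN)\cap H^1_{\rm loc}(\cN,|y|^a)$ be even in $y$, vanish on $\cP_0$, and be $a$-harmonic in $\cN\setminus\cP_0$, with $|h|\leq1$.
Then $q:=h/V$ satisfies
\[
|\na_xq|\leq C\quad\text{and}\quad|\pa_yq|\leq Cy\qquad\text{on }\{x'=0,\ r=1,\ y>0\}.
\]
\end{lemma}

\begin{proof}
Only the two ends of the half circle need attention.
Near either end, \eqref{eqn: x derivatives} applies to $h$ or to its odd reflection in $y$, and integrating the equation gives
\begin{equation}\label{eqn: ode}
y^a\pa_yh(x,y)=b(x)-\int_0^y\xi^a\Delta_xh(x,\xi)\dd\xi
\end{equation}
with $b$ bounded.
Near $z=(1,0)$, the function $h$ is even and $a$-harmonic across $\{y=0\}$, so $b=0$ and $|\pa_yh|\leq Cy$.
This suffices, because $V$ is smooth, positive, and even there.

Near $z=(-1,0)$, we have $h(x,0)=0$, so \eqref{eqn: ode} gives $|h|\leq Cy^{2s}$.
The same argument applies to $\na_xh$ and $\Delta_xh$.
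Hence the integral in \eqref{eqn: ode} is $O(y^2)$, and $h=\frac{b}{2s}y^{2s}+O(y^{2+2s})$.
Therefore,
\[
\pa_y(y^{-2s}h)=y^{-1-2s}(y\pa_yh-2sh)=O(y).
\]
We conclude because $q=(r-x_n)^sy^{-2s}h$, and $(r-x_n)^s$ is smooth and even in $y$ there.
\end{proof}

The next lemma turns closeness of solutions into closeness of free boundaries.
The barrier is the one used in \cite{ACS,CSS} to prove directional monotonicity.

\begin{lemma}[Sliding]\label{lem: sliding}
Let $\bar w$ be a solution in $B_1$ with zero right-hand side and $\pa_n\bar w\geq y^2/8$ for $y\neq0$.
Let $w$ be a solution in $B_1$ with $|w-\bar w|\leq\eta$ and $|f|\leq\eta$, where $\eta$ is small.
Then
\[
\bar w(X-C\eta e_n)\leq w(X)\leq\bar w(X+C\eta e_n)\quad\text{in }B_{1/2}.
\]
In particular, if $\cP(\bar w)=\{x_n\leq\bar\g(x'),\ y=0\}$, then a point $(x,0)\in B_{1/2}$ belongs to $\cP(w)$ if $x_n\leq\bar\g(x')-C\eta$, and does not if $x_n>\bar\g(x')+C\eta$.
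\end{lemma}

\begin{proof}
Set $K:=(n+1)/(1+a)$ and $\tau:=64(K+1)\eta$.
Let $(w_1,w_2)$ be either $(w,\bar w(\cdot+\tau e_n))$ or $(\bar w(\cdot-\tau e_n),w)$, so that $w_2-w_1\geq\tau y^2/8-\eta$ in $\overline B_{7/8}$.
Given $(x_0,y_0)\in B_{1/2}$, consider
\[
H:=w_2-w_1+8\eta\big(|x-x_0|^2-Ky^2\big).
\]
Outside $\cP(w_1)$, we have $L_aH\leq(\eta-16\eta)|y|^a\leq0$.
On $\cP(w_1)$, we have $H\geq w_2\geq0$.
On $\pa B_{7/8}$, we have $H\geq\eta(8|x-x_0|^2+8y^2-1)\geq0$.
By the maximum principle, $H(x_0,y_0)\geq0$, and so $w_1\leq w_2$ at $(x_0,y_0)$.
\end{proof}

By \eqref{eqn: V}, the lemma applies to $\bar w=w_0(\cdot+\tau e_n)$ whenever $|\tau|\leq1$.

\begin{lemma}[Replacement]\label{lem: replacement}
Let $w$ be a solution in $B_{2R}$ with $|f|\leq\eta$.
There is a solution $\bar w$ in $B_R$ with zero right-hand side such that $|w-\bar w|\leq R^2\eta$ in $B_R$.
\end{lemma}

\begin{proof}
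Let $\bar w$ minimize $\int_{B_R}|y|^a|\na\bar w|^2$ among the functions in $w+H^1_0(B_R,|y|^a)$ that are nonnegative on $\{y=0\}$.
It is a solution with zero right-hand side.\footnote{\,For its continuity, let $g$ be $a$-harmonic in each half ball with boundary values $\min\{w,0\}$. Then $g$ is continuous in $B_R$, $g=0$ on $\{y=0\}$, and $\bar w\geq g$. So $\bar w$ solves the usual obstacle problem with the continuous obstacle $g$, and is therefore continuous \cite[Chapter 3]{HKM}.}
If $\{w_1,w_2\}=\{w,\bar w\}$, then $w_2-w_1+\eta(R^2-|X|^2)$ vanishes on $\pa B_R$, is nonnegative on $\cP(w_1)$, and is a supersolution elsewhere.
Hence it is nonnegative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flatness at All Scales}\label{sec: scales}

\begin{proposition}\label{prop: scales}
Let $w$ be $\vep$-flat in $B_1$, with $\vep$ small.
\begin{itemize}
\item[(i)] For all $X_0\in\G(w)\cap B_{1/2}$ and $0<\rho\leq1/2$, the solution $w_{X_0,\rho}$ is $C\vep$-flat in $B_1$.
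\item[(ii)] There is $\g:B'_{1/4}\to[-C\vep,C\vep]$ such that, in $B_{1/2}\cap\{|x'|<1/4\}$,
\[
\cP(w)=\{x_n\leq\g(x'),\ y=0\}\qquad\text{and}\qquad\G(w)=\{x_n=\g(x'),\ y=0\}.
\]
\end{itemize}
\end{proposition}

The proof uses the first two terms in the expansion of solutions of the linearized problem.
Let $\cH$ be the space of functions in $H^1(B_1,|y|^a)$ that are even in $y$, vanish on $\cP_0$, and are $a$-harmonic in $B_1\setminus\cP_0$.

\begin{lemma}\label{lem: linear}
There is a universal $\sigma>0$ such that, if $W\in\cH$ and $|W|\leq1$, then
\begin{equation}\label{eqn: expansion}
|W-(b_0+b'\cdot x')V-b_nw_0|\leq C|X|^{1+s+\sigma}\quad\text{in }B_{1/2}
\end{equation}
for some $(b_0,b',b_n)\in\R^{n+1}$ of norm at most $C$.
\end{lemma}

\begin{proof}
The embedding $H^1(\pa B_1,|y|^a)\subset L^2(\pa B_1,|y|^a)$ is compact.
So, separating variables, $W$ is a sum of homogeneous elements of $\cH$ that are orthogonal in $L^2(\pa B_1,|y|^a)$.
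Their degrees belong to a fixed sequence tending to infinity, each with finite multiplicity.
Let $1+s+\sigma$ be the first degree larger than $1+s$, and let $Z$ be the sum of the terms of degree larger than $1+s$.
By orthogonality, $\|Z(\rho\,\cdot)\|_{L^2(B_1,|y|^a)}\leq C\rho^{1+s+\sigma}$ for $\rho\leq1$.
As $|Z|$ is a subsolution in $B_1$, it follows that $|Z|\leq C|X|^{1+s+\sigma}$ in $B_{1/2}$.

It remains to show that every homogeneous $H\in\cH$ of degree $\kappa\leq1+s$ lies in the span of $V$, $w_0$, and $x_iV$, $i<n$.
Since $V$ is positive outside $\cP_0$, it is the first eigenfunction.
Thus the lowest degree is $s$, and it is attained only by multiples of $V$.
For $i<n$, Caccioppoli's inequality for difference quotients shows that $\pa_iH\in\cH$.
Its degree is at most $s$, so $\pa_iH=b_iV$.
After subtracting $(b'\cdot x')V$, we may therefore assume that $H=r^\kappa g(\theta)$ in polar coordinates for $z$, where
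\[
-(g'\sin^a\theta)'=\kappa(\kappa+a)\,g\sin^a\theta\quad\text{in }(0,\pi),\qquad(g'\sin^a\theta)(0)=g(\pi)=0.
\]
This Sturm-Liouville problem is regular, because $\sin^{\pm a}\theta$ is integrable.
Hence its $j$th eigenfunction is the one with exactly $j-1$ zeros in $(0,\pi)$ (see \cite{Ze}).
The profile of $V$ has no zeros and that of $w_0$ has one, so these are the first two eigenfunctions.
As $s\leq\kappa\leq1+s$, the function $H$ is a multiple of $V$ or of $w_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: scales}]
{\it Step 1: There are universal $\lambda,\delta\in(0,1)$ and $C_0$ with the following property.
Suppose that $0\in\G(w)$ and that $|w-w_0|\leq\vep\leq\delta$ and $|f|\leq\delta\vep$ in $B_1$.
Then there are $\kappa>0$ and a rotation $O$ of $\R^n$, with $|\kappa-1|+|O-I|\leq C_0\vep$, such that $\kappa\,w_{0,\lambda}(Ox,y)$ satisfies the same hypotheses with $\vep/2$ in place of $\vep$.}

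\smallskip
We will take $\lambda^{1-s}\leq1/4$, which takes care of the right-hand side.
Let $w_j$ be solutions satisfying the hypotheses with $\vep=\vep_j$ and $\delta=\delta_j\to0$.
It is enough to verify the conclusion along a subsequence, with $\lambda$ and $C_0$ independent of the sequence.

Set $W_j:=(w_j-w_0)/\vep_j$.
By Lemma~\ref{lem: sliding}, in $B_{1/2}$,
\[
|W_j|\leq CV(x_n+C\vep_j,y),\qquad\text{and}\qquad|L_aW_j|\leq\delta_j|y|^a\quad\text{outside }\{x_n\leq C\vep_j,\ y=0\}.
\]
The first bound makes $W_j$ uniformly small near $\cP_0$, and the second gives compactness away from $\cP_0$.
So a subsequence converges locally uniformly in $B_{1/2}$ to a function $W$ that is $a$-harmonic outside $\cP_0$ and satisfies $|W|\leq CV$.
Caccioppoli's inequality for $(|W|-\xi)_+$, with $\xi\downarrow0$, shows that $W\in H^1(B_{1/4},|y|^a)$.
Hence \eqref{eqn: expansion} holds in $B_{1/8}$.

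We claim that $b_0=0$.
Fix $\rho\in(0,1/8)$.
Since $\pa_nw_0=V$ is continuous, \eqref{eqn: expansion} gives, for large $j$,
\[
|(w_j)_{0,\rho}-w_0(\cdot+\vep_jb_0\rho^{-1}e_n)|\leq C\vep_j\quad\text{in }B_1.
\]
As $0\in\G(w_j)$, Lemma~\ref{lem: sliding} yields $|b_0|\leq C\rho$.
Letting $\rho\to0$ proves the claim.

Now let $\nu_j$ be the unit vector in the direction $(\vep_jb',1)\in\R^n$.
By \eqref{eqn: expansion}, for $\lambda\leq1/8$,
\[
|w_j-(1+\vep_jb_n)\,w_0(x\cdot\nu_j,y)|\leq C\vep_j\lambda^{1+s+\sigma}+o(\vep_j)\quad\text{in }B_\lambda.
\]
Fix $\lambda$ so that also $C\lambda^\sigma\leq1/4$.
For large $j$, the conclusion holds with $\kappa=(1+\vep_jb_n)^{-1}$ and with $O$ the smallest rotation taking $e_n$ to $\nu_j$.

\medskip
\noindent{\it Step 2: Iteration.}

\smallskip
Let $X_0=(x_0,0)\in\G(w)\cap B_{1/2}$.
Lemma~\ref{lem: sliding} gives $|x_0\cdot e_n|\leq C\vep$, so $w_{X_0,1/2}$ satisfies the hypotheses of Step 1 with $C\vep$ in place of $\vep$.
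Iterate Step 1.
The successive corrections decay geometrically, so the accumulated factor and rotation stay within $C\vep$ of the identity.
Since $w_0$ is Lipschitz in $x$, (i) follows for $\rho=\lambda^j/2$, and then for all $\rho\leq1/2$ by homogeneity.

By (i) and Lemma~\ref{lem: sliding}, applied at every scale, the points $X_0+\xi e_n$ with $0<\xi<1/8$ are not in $\cP(w)$.
As $\G(w)\cap B_{1/2}\subset\{|x_n|\leq C\vep\}$, a line parallel to $e_n$ meets $\G(w)\cap B_{1/2}$ at most once.
On the other hand, if $|x'|<1/4$, then $(x',-1/4,0)$ is in $\cP(w)$ and $(x',1/4,0)$ is not.
This proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hodograph Transform: The Case $f\equiv0$}\label{sec: zero}

In this section, we prove Theorem~\ref{thm: zero}.
Let $w$ be $\vep$-flat in $B_R$ with $f\equiv0$ and $\vep$ small, let $\g$ be given by Proposition~\ref{prop: scales}, and set
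\[
\cQ_\ell:=(-\ell,\ell)^n\times(0,\ell).
\]
For $y>0$, the function $w_0(\cdot,y)$ maps $\R$ onto $\R$ and has positive derivative.
So the relation
\begin{equation}\label{eqn: t}
w_0(t(X),y)=w(X)
\end{equation}
defines a smooth function $t$ in $B_R\cap\{y>0\}$.

\begin{lemma}\label{lem: t}
Let $X\in\cQ_5$ and $\rho:=|(x_n-\g(x'),y)|$. Then, at $X$,
\[
|t-x_n+\g(x')|\leq C\vep\rho,\qquad|\na t-e_n|\leq C\vep,\qquad\text{and}\qquad|\pa_yt|\leq C\vep y/\rho.
\]
\end{lemma}

\begin{proof}
Let $X_0:=(x',\g(x'),0)$.
By Proposition~\ref{prop: scales}, $w_{X_0,\rho}$ is $C\vep$-flat in $B_6$, and the function associated with it by \eqref{eqn: t} is $\rho^{-1}t(X_0+\rho\,\cdot)$.
It therefore suffices to show that, if $w$ is $C\vep$-flat in $B_6$, then $\tau:=t-x_n$ satisfies
\begin{equation}\label{eqn: tau}
|\tau|+|\na_x\tau|+|\pa_y\tau|/y\leq C\vep\quad\text{on }\{x'=0,\ r=1,\ y>0\}.
\end{equation}
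By Lemma~\ref{lem: sliding}, $|\tau|\leq C\vep$ and $\cP(w)=\cP_0$ in $\cN\subset B_3$.
So Lemma~\ref{lem: division} applies to $(w-w_0)/(C\vep)$.
We rewrite \eqref{eqn: t} as
\begin{equation}\label{eqn: implicit}
G(\tau,z)=\frac{w-w_0}{V},\qquad\text{where}\quad G(\tau,z):=\int_0^\tau\frac{V(x_n+\xi,y)}{V(x_n,y)}\dd\xi.
\end{equation}
For $|\xi|\leq1/4$ and $1/2<r<2$, the integrand is smooth, positive, and even in $y$; near $\cP_0$, this is because the factors $|y|^{2s}$ in \eqref{eqn: V} cancel.
Hence $\pa_\tau G\geq c$, $|\pa_nG|\leq C|\tau|$, and $|\pa_yG|\leq C|\tau|y$ for $r=1$.
Differentiating \eqref{eqn: implicit} gives \eqref{eqn: tau}.
\end{proof}

By Lemma~\ref{lem: t}, $X\mapsto(x',t(X),y)$ is a diffeomorphism of $\cQ_5$ onto a set containing $\cQ_4$.
Write its inverse as
\[
x_n=\psi(x',t,y)=t+u(x',t,y).
\]
From here to the end of Section~\ref{sec: tangential}, we work in the new variables, with $z=(t,y)$ and $V=V(t,y)$.
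The first estimate in Lemma~\ref{lem: t} shows that $\rho$ is comparable to $|z|$.
Therefore,
\begin{equation}\label{eqn: u bounds}
|u-\g(x')|\leq C\vep|z|,\qquad|\na u|\leq C\vep,\qquad\text{and}\qquad|\pa_yu|\leq Cy/|z|\qquad\text{in }\cQ_4.
\end{equation}
Call $\zeta$ a {\it test function} in $\cQ_\ell$ if it is Lipschitz and vanishes near the sides and the top of $\cQ_\ell$.
No condition is imposed on $\{y=0\}$.

\begin{lemma}\label{lem: equation}
Let $\omega:=y^aV^2$.
For every test function $\zeta$ in $\cQ_4$,
\begin{equation}\label{eqn: weak}
\int_{\cQ_4}\omega\,\big(\na u+N(\na u)\big)\cdot\na\zeta=0,
\end{equation}
where $N$ is defined, for $p=(p',p_t,p_y)$ with $|p|\leq1/2$, by
\[
p+N(p)=\bigg(\frac{p'}{1+p_t},\ \frac12-\frac{1+|p'|^2+p_y^2}{2(1+p_t)^2},\ \frac{p_y}{1+p_t}\bigg).
\]
In particular, $N$ is smooth, $N(0)=0$, and $DN(0)=0$.
\end{lemma}

\begin{proof}
As $L_aw=0$ for $y>0$, the vector field $T:=y^a(2w_n\na w-|\na w|^2e_n)$ is divergence free there.
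By the change of variables formula, so is its pullback
\[
\tilde T:=\big(\psi_tT',\ T_n-\na_{x'}\psi\cdot T'-\psi_yT_y,\ \psi_tT_y\big).
\]
Let $Y:=\pa_yw_0(t,y)$.
Differentiating $w(x',\psi,y)=w_0(t,y)$ gives
\[
w_n=V/\psi_t,\qquad\na_{x'}w=-w_n\na_{x'}\psi,\qquad\text{and}\qquad w_y=Y-w_n\psi_y.
\]
Substituting, we obtain
\[
\tilde T=y^a\bigg(-2V^2\frac{\na_{x'}\psi}{\psi_t},\ V^2\frac{1+|\na_{x'}\psi|^2+\psi_y^2}{\psi_t^2}-Y^2,\ 2VY-2V^2\frac{\psi_y}{\psi_t}\bigg).
\]
The case $w=w_0$, $\psi=t$ shows that $\tilde T_0:=y^a(0,V^2-Y^2,2VY)$ is divergence free as well.
Hence so is
\[
\tfrac12(\tilde T_0-\tilde T)=\omega\,(\na u+N(\na u)).
\]
Multiply its divergence by $\zeta$ and integrate by parts in $\{y>\delta\}$.
By \eqref{eqn: u bounds}, the boundary term is at most
\[
C\delta^{1+a}\int_{-4}^4(t^2+\delta^2)^{s-1/2}\dd t\leq C\delta^{1+a},
\]
with $C$ depending on $\zeta$.
Since $\omega$ is integrable and $\na u$ is bounded, \eqref{eqn: weak} follows as $\delta\to0$.
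\end{proof}

The source of all higher regularity is the next proposition, whose proof is given in Section~\ref{sec: tangential}.

\begin{proposition}\label{prop: tangential}
Let $u\in C^\infty(\cQ_4)$ satisfy \eqref{eqn: weak} and $|\na u|\leq\vep$.
If $\vep$ is small, depending on $n$ and $k$, then
\[
\|\pa_i^k\na u\|_{L^2(\cQ_2,\omega)}\leq C\qquad\text{for }i=1,\dots,n-1.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: zero}]
By \eqref{eqn: t}, \eqref{eqn: V}, and Lemma~\ref{lem: t}, we have $\pa_nw=V(t,y)\,\pa_nt\geq y^2/8$ in $B_1\cap\{y>0\}$.
It remains to estimate $\g$.
Fix an integer $K$ with $K/3>k+(n-1)/2$, and take $\vep$ so small that Proposition~\ref{prop: tangential} applies up to order $K$.

For $j\geq0$, let $\g_j(x')$ be the average of $u(x',\cdot)$ over the square $(2^{-j-1},2^{-j})^2$.
On this square, $\omega\geq c\,2^{-j}$, because $a+2s=1$.
So \eqref{eqn: u bounds} and Proposition~\ref{prop: tangential} give, on $(-2,2)^{n-1}$,
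\[
|\g_j-\g|\leq C2^{-j}\qquad\text{and}\qquad\|\pa_i^l\g_j\|_{L^2}\leq C2^{3j/2}\quad\text{for }0\leq l\leq K,\ i<n.
\]
Let $\chi\in C_c^\infty((-2,2)^{n-1})$ equal $1$ on $B'_1$.
By Plancherel's theorem, $\|\chi\g_j\|_{H^K(\R^{n-1})}\leq C2^{3j/2}$.
Interpolating between $L^2$ and $H^K$,
\[
\|\chi(\g_{j+1}-\g_j)\|_{H^{K/3}}\leq C(2^{-j})^{2/3}(2^{3j/2})^{1/3}=C2^{-j/6}.
\]
Summing in $j$ gives $\|\chi\g\|_{H^{K/3}}\leq C$, and the Sobolev embedding gives $\|\g\|_{C^k(B'_1)}\leq C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop: tangential}}\label{sec: tangential}

We would like to differentiate \eqref{eqn: weak} $k$ times and absorb the nonlinear term using the smallness of $\na u$.
Since the quantity to be absorbed is not yet known to be finite, we mollify first.
The only properties of $\omega$ that we use are that it is nonnegative, integrable, and independent of $x'$.

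We begin with Moser's estimate.
If $I$ is an interval with $4\leq|I|\leq6$, and $q$ is smooth on $I$ with $|q|\leq\vep\leq1/2$, then
\begin{equation}\label{eqn: moser}
\|(N(q))^{(k)}\|_{L^2(I)}\leq C\vep\big(\|q^{(k)}\|_{L^2(I)}+1\big).
\end{equation}
Indeed, $(N(q))^{(k)}$ is the sum of $DN(q)q^{(k)}$, where $|DN(q)|\leq C\vep$, and of terms bounded by $C|q^{(k_1)}|\cdots|q^{(k_l)}|$ with $l\geq2$, $k_j\geq1$, and $k_1+\dots+k_l=k$.
These terms are estimated by H\"older's inequality and the Gagliardo-Nirenberg inequality \cite{Ni}
\[
\|q^{(j)}\|_{L^{2k/j}(I)}\leq C\vep^{1-j/k}\big(\|q^{(k)}\|_{L^2(I)}+\vep\big)^{j/k},\qquad1\leq j\leq k.
\]

\begin{proof}[Proof of Proposition~\ref{prop: tangential}]
Fix $i<n$, and write $\pa:=\pa_i$, $p:=\na u$, and $\|\cdot\|_\ell:=\|\cdot\|_{L^2(\cQ_\ell,\omega)}$.
We prove by induction that $\|\pa^kp\|_{\ell_k}\leq C$, where $\ell_k:=2+2^{-k}$.
This is clear for $k=0$.
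Let $k\geq1$ and $L:=\ell_{k-1}$.
Since $\pa u$ is a component of $p$, the inductive hypothesis gives
\begin{equation}\label{eqn: induction}
\|\pa^ku\|_L\leq C.
\end{equation}

Fix $J\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,k$.
For $0<h<1$, let $S$ denote convolution in $x_i$ with $h^{-1}J(\cdot/h)$.
Let $A$ be either of the operators
\[
I-S\qquad\text{and}\qquad h^k\pa^kS.
\]
In both cases, $A$ is convolution in $x_i$ with a measure that is supported in $[-h,h]$, has total variation at most $C$, and annihilates polynomials of degree less than $k$.
As $\omega$ is independent of $x_i$, Minkowski's inequality and Taylor's formula give
\begin{equation}\label{eqn: A}
\|Ag\|_\ell\leq C\|g\|_{\ell+h}\qquad\text{and}\qquad\|Ag\|_\ell\leq Ch^k\|\pa^kg\|_{\ell+h}.
\end{equation}
For $2\leq\ell\leq L$, set
\[
E(\ell):=\|p-Sp\|_\ell+h^k\|\pa^kSp\|_\ell.
\]
Since $p$ is bounded, $E\leq C$.
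Our goal is to show that $E(\ell_k)\leq Ch^k$.

\medskip
\noindent{\it Step 1: If $\ell+h\leq L$, then $\|AN(p)\|_\ell\leq C\vep E(\ell+h)+Ch^k$.}

\smallskip
Write $N(p)=(N(p)-N(Sp))+N(Sp)$.
By \eqref{eqn: A},
\[
\|AN(p)\|_\ell\leq C\|N(p)-N(Sp)\|_{\ell+h}+Ch^k\|\pa^kN(Sp)\|_{\ell+h}.
\]
Since $|p|+|Sp|\leq C\vep$ and $DN(0)=0$, the first term is at most $C\vep\|p-Sp\|_{\ell+h}$.
For the second, apply \eqref{eqn: moser} to $Sp$ on each segment parallel to $e_i$, square, and integrate in the other variables against $\omega$.

\medskip
\noindent{\it Step 2: Absorption.}

\smallskip
Let $2\leq\ell<L$ and $d:=(L-\ell)/4$, and suppose first that $h\leq d$.
By translation invariance,
\[
\int\omega\,\big(\na Au+AN(p)\big)\cdot\na\zeta=0
\]
for all test functions $\zeta$ in $\cQ_3$.
Take $\zeta=\chi^2Au$, where $\chi$ is a test function in $\cQ_{\ell+d}$ with $0\leq\chi\leq1$, $\chi=1$ on $\cQ_\ell$, and $|\na\chi|\leq C/d$.
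This gives Caccioppoli's inequality
\[
\|Ap\|_\ell\leq C\|AN(p)\|_{\ell+d}+Cd^{-1}\|Au\|_{\ell+d}.
\]
By \eqref{eqn: A} and \eqref{eqn: induction}, $\|Au\|_{\ell+d}\leq Ch^k$.
Using Step 1 and adding the estimates for the two choices of $A$, we obtain
\[
E(\ell)\leq C\vep E\Big(\frac{\ell+L}{2}\Big)+C\frac{h^k}{(L-\ell)^k}.
\]
This inequality also holds when $h>d$, simply because $E\leq C$.
Thus the finite number $M:=\sup_{2\leq\ell<L}(L-\ell)^kE(\ell)$ satisfies
\[
M\leq2^kC\vep M+Ch^k.
\]
For small $\vep$, we get $M\leq Ch^k$, and so $\|\pa^kSp\|_{\ell_k}\leq C$.
Letting $h\to0$ and applying Fatou's lemma completes the induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

Set $\mu:=m+\beta-s$ and $l:=\lceil\vartheta\rceil$, and fix an integer $k>l$ so large that
\begin{equation}\label{eqn: k}
\mu(1-l/k)\geq\vartheta.
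\end{equation}
Translate the regular point to the origin.
The functions in Proposition~\ref{prop: blowup} are solutions with right-hand sides $-\lambda_j^2d_j^{-1}\Delta\vphi(\lambda_jx)$, which tend to zero in $C^{m-2,\beta}(B_1)$.
Taking $j$ large, we are reduced to a solution $w$ in $B_1$ with $f=f(x)$ and
\[
\|w-w_0\|_{L^\infty(B_1)}\leq\vep\qquad\text{and}\qquad\|f\|_{C^{m-2,\beta}(B_1)}\leq\vep,
\]
where $\vep$ is as small as we like.
Let $\g$ be given by Proposition~\ref{prop: scales}.
We must show that $\g$ is $C^\vartheta$ near the origin.

\begin{proposition}\label{prop: approximation}
If $\vep$ is small, then for every $x_0'\in B'_{1/8}$ and $0<\rho\leq\rho_0:=1/(4R)$, there is a function $g_\rho$ such that
\[
|\g-g_\rho|\leq C\rho^\mu\qquad\text{and}\qquad|D^jg_\rho|\leq C\rho^{1-j}\quad\text{for }1\leq j\leq k\qquad\text{in }B'_{\rho/4}(x_0').
\]
\end{proposition}

\begin{proof}
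Let $x_0:=(x_0',\g(x_0'))$ and $X_0:=(x_0,0)$, and let $P$ be the Taylor polynomial of $f$ of degree $m-2$ at $x_0$.
As in \cite{JN}, we remove $P$ by a polynomial correction.
With $c_0:=1$ and $c_j:=2j(2j-1+a)c_{j-1}$, the polynomial
\[
Q:=\sum_{j\geq1}\frac{(-1)^{j-1}}{c_j}\,y^{2j}\Delta^{j-1}P(x)
\]
satisfies $L_aQ=|y|^aP$ and $|Q|\leq C\vep y^2$ in $B_1$.
So $w-Q$ is a solution with the same contact set as $w$ and with right-hand side $f-P$.
By Proposition~\ref{prop: scales} and Taylor's theorem, $\hat w:=(w-Q)_{X_0,\rho}$ and its right-hand side $\hat f$ satisfy
\[
|\hat w-w_0|\leq C\vep\qquad\text{and}\qquad|\hat f|\leq C\vep\rho^{1-s}\rho^{m-2+\beta}=C\vep\rho^{\mu-1}\qquad\text{in }B_{2R}.
\]

Lemma~\ref{lem: replacement} gives a solution $\bar w$ in $B_R$ with zero right-hand side and $|\hat w-\bar w|\leq C\vep\rho^{\mu-1}$.
In particular, $\bar w$ is $C\vep$-flat.
By Theorem~\ref{thm: zero}, $\pa_n\bar w\geq y^2/8$ in $B_1$, and $\cP(\bar w)$ is there the subgraph of a function $\bar\g$ with $\|\bar\g\|_{C^k(B'_1)}\leq C$.
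Also, $|\bar\g|\leq C\vep$ by Proposition~\ref{prop: scales}.
Applying Lemma~\ref{lem: sliding} to $\bar w$ and $\hat w$, we find that
\[
\bigg|\frac{\g(x_0'+\rho x')-\g(x_0')}{\rho}-\bar\g(x')\bigg|\leq C\rho^{\mu-1}\quad\text{for }|x'|<1/4.
\]
So we may take $g_\rho(x'):=\g(x_0')+\rho\,\bar\g((x'-x_0')/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $x_0'\in B'_{1/8}$.
By Proposition~\ref{prop: approximation}, the function
\[
F(x'):=(g_\rho-g_{\rho/2})(x_0'+\rho x'/8)
\]
satisfies $\|F\|_{L^\infty(B'_1)}\leq C\rho^\mu$ and $\|F\|_{C^k(B'_1)}\leq C$.
The interpolation inequality $\|F\|_{C^l}\leq C\|F\|_{L^\infty}^{1-l/k}\|F\|_{C^k}^{l/k}$ and \eqref{eqn: k} then give
\[
|D^l(g_\rho-g_{\rho/2})|\leq C\rho^{\vartheta-l}\quad\text{in }B'_{\rho/8}(x_0').
\]
Since $\vartheta<l$, summing over the dyadic scales between $\rho_0$ and $\rho=2^{-j}\rho_0$ yields
\[
|D^lg_\rho|\leq C\rho^{\vartheta-l}\quad\text{in }B'_{\rho/4}(x_0').
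\]
Thus, in $B'_{\rho/4}(x_0')$, the Taylor polynomial of $g_\rho$ of degree $l-1$ at $x_0'$ is within $C\rho^\vartheta$ of $g_\rho$, and hence of $\g$.
This holds uniformly for all $x_0'\in B'_{1/8}$ and all dyadic $\rho\leq\rho_0$, and $l-1<\vartheta<l$.
By Campanato's characterization of H\"older spaces through polynomial approximation \cite{Cam}, $\g\in C^\vartheta(B'_{1/16})$.

Finally, suppose that $\vphi$ is smooth.
By Proposition~\ref{prop: blowup}, all points of $\G$ in a fixed neighborhood of a regular point are regular.
Applying the above at each of them, for every $m$, shows that $\G$ is $C^\infty$ in that neighborhood.
\end{proof}

\end{document}
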